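\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathcal{D}}
\newcommand\Du{\mathcal{D}^{\ast}}
\newcommand\Dd{\mathcal{D}^{\prime\ast}}
\newcommand\Zu{\mathcal{Z}^{\ast}}
\newcommand\Zd{\mathcal{Z}^{\prime\ast}}
\newcommand\ev[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}

\title[Quasiasymptotics in several variables]{The structure of quasiasymptotics of ultradistributions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

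\begin{abstract}
We determine the structure of the quasiasymptotic behavior of ultradistributions on $\R^d$, at infinity and at the origin, for every dimension, every real degree, and every log-convex non-quasianalytic weight sequence. In dimension $d\geq 2$ no degree turns out to be exceptional. We also show that the pointwise bounds known from the one-dimensional theory can be achieved if and only if the weight sequence satisfies $(M.2)'$.
\end{abstract}

\maketitle

\section{Introduction}

The quasiasymptotic behavior, which goes back to Zav'yalov \cite{Z}, compares the dilates $f(\lambda x)$ of a generalized function with a regularly varying function $\lambda^{\alpha}L(\lambda)$. It underlies much of the Tauberian theory of generalized functions \cite{PSV,VDZ}. A structural theorem translates this weak notion into classical terms, by writing $f$ as a sum of derivatives of continuous functions that have ordinary asymptotics.

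For distributions on the line such theorems were proved in \cite{V,VP}. The quasiasymptotics of ultradistributions were introduced in \cite{PS}, and Neyt and Vindas \cite{NV} found their structure in dimension one under Komatsu's conditions $(M.1)$, $(M.2)$, and $(M.3)$. Debrouwere, Neyt, and Vindas \cite{DNV} then relaxed these to $(M.1)$, $(M.2)'$, and $(M.3)'$; see \cite{NV2} for quasiasymptotic boundedness, again on the line. The proofs pass to $S$-asymptotics through an exponential substitution and take primitives, and the negative integral degrees need a theorem of their own. In several variables, the results that we know of concern Schwartz distributions. \L ojasiewicz \cite{L} described point values, and Meyer \cite{Me} studied the related weak scaling estimates. Drozhzhinov and Zav'yalov described tempered distributions having quasiasymptotics by means of spherical representations and special spaces of test functions, first for noncritical degrees \cite{DZ1} and later also for the critical ones $-d,-d-1,\dots$ \cite{DZ2,DZ3}.

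In this article we obtain structural theorems on $\R^d$ assuming only $(M.1)$ and $(M.3)'$. The latter condition is needed for the problem to make sense, since without it there are no nonzero test functions. Let $d\geq2$, let $\alpha$ be any real number, and let $k$ be the least non-negative integer with $\alpha+k>-d$. We show that $f$ has quasiasymptotic behavior with respect to $\lambda^\alpha L(\lambda)$ if and only if
\[
f=\sum_{|\beta|\geq k}\partial^\beta f_\beta,
\]
where the $f_\beta$ are continuous, the quotients $f_\beta(r\omega)/(r^{\alpha+|\beta|}L(r))$ converge uniformly on the unit sphere, and the integrals of $|f_\beta|$ over balls obey a natural bound in terms of the weight sequence. No extra term or condition appears at the critical degrees. On the line the same statement holds, except that one odd function has to be added when $\alpha$ is a negative integer. Under $(M.2)'$ the integral bounds can be replaced by pointwise ones, as in \cite{NV,DNV}, and we prove that this is impossible for every weight sequence that fails $(M.2)'$. Our arguments cover Schwartz distributions as well, in which case the sums are finite.

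The method is to write $f$ as a continuous superposition of dilates of ultradistributions that are supported in a fixed annulus and have vanishing moments, in the spirit of Calder\'on's reproducing formula. To these pieces we apply a version with parameters of Komatsu's first structure theorem \cite{K1}. If $d\geq 2$ the annulus is connected, so the vanishing moments allow us to integrate without leaving it. This is why exceptional degrees occur only on the line.

Section \ref{s:prelim} fixes the notation. The main lemmas and the structural theorems at infinity are in Section \ref{s:infinity}, and Section \ref{s:origin} treats the origin. In Section \ref{s:sharp} we prove that $(M.2)'$ is necessary for the pointwise bounds. As an application, Section \ref{s:Z} extends to our setting the results of \cite{NV} on the spaces $\Zd$.

\section{Preliminaries}\label{s:prelim}

We fix a sequence $(M_p)_{p\in\N}$ of positive numbers that satisfies
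\[
(M.1)\quad M_p^2\leq M_{p-1}M_{p+1},\qquad\qquad (M.3)'\quad \sum_{p\geq1}M_{p-1}/M_p<\infty .
\]
The condition
\[
(M.2)'\quad M_{p+1}\leq C^{p+1}M_p\ \text{ for some $C>0$ and all }p
\]
is assumed only where we say so. After multiplying $M_p$ by a geometric sequence we may suppose that $M_0=M_1=1$. Then $M_p$ is non-decreasing and $M_pM_q\leq M_{p+q}$. The letter $C$ denotes constants that may change from line to line.

For compact $K\subset\R^d$, the space $\D^{(M_p)}_K$ (the space $\D^{\{M_p\}}_K$) consists of the $\varphi\in\D_K$ such that $\sup_\beta\|\partial^\beta\varphi\|_\infty/(h^{|\beta|}M_{|\beta|})<\infty$ for every $h>0$ (for some $h>0$), with its usual projective (inductive) limit topology. The symbol $\ast$ stands for $(M_p)$, for $\{M_p\}$, or for $\infty$, where $\D^\infty=\D$ is the Schwartz space of test functions. By convention, $(M.2)'$ holds if $\ast=\infty$. We write $\Du=\Du(\R^d)$ and $\Dd$ for its dual. We refer to \cite{K1} for the basic facts: $\Du$ is an algebra that contains cut-off functions and is stable under multiplication by polynomials, each $\Du_K$ is complete and barrelled, and the inclusion between the Banach spaces corresponding to $h$ and $2h$ is compact. In particular, $s\mapsto\varphi(\cdot/s)$ is continuous from $(0,\infty)$ to $\Du$ for $\varphi\in\Du$.

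The following terminology lets us handle the three cases together.

\begin{definition}
A sequence $(a_p)_{p\in\N}$ of non-negative numbers is \emph{admissible} if
\begin{itemize}
\item for $\ast=(M_p)$: $a_p=O(\ell^p/M_p)$ for some $\ell>0$;
\item for $\ast=\{M_p\}$: $a_p=O(\ell^p/M_p)$ for every $\ell>0$;
\item for $\ast=\infty$: $a_p=0$ for all large $p$.
\end{itemize}
\end{definition}

Admissibility is preserved under sums, multiplication by $C^{p+1}$, and changes of finitely many terms. If $(a_p)$ is admissible, then $\sum_\beta a_{|\beta|}\|\partial^\beta\varphi\|_\infty$ is a continuous seminorm on $\Du$. Without $(M.2)'$ the space $\Du$ is not closed under differentiation, but we shall only differentiate ordinary distributions: $\sum_\beta\partial^\beta f_\beta$ denotes the functional $\varphi\mapsto\sum_\beta(-1)^{|\beta|}\ev{f_\beta}{\partial^\beta\varphi}$.

We consider two situations: $s_0=\infty$ with $I=[1,\infty)$, and $s_0=0$ with $I=(0,1]$. In both, $\bar I=I\cup\{s_0\}$ is a compact metrizable space. Let $L$ be slowly varying at $s_0$, that is, positive, measurable, and such that $L(ts)\sim L(s)$ as $s\to s_0$ for each $t>0$. Replacing $L$ by an asymptotically equivalent function, we assume that it is positive and continuous on $I$ and equal to $L(1)$ outside $I$. The convergence $L(ts)/L(s)\to1$ is locally uniform in $t$, and Potter's bounds \cite[Theorems 1.2.1 and 1.5.6]{BGT} give, for every $\tau>0$,
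\begin{equation}\label{potter}
L(ts)\leq C_\tau\max\{t^\tau,t^{-\tau}\}L(s),\qquad s,t>0.
\end{equation}

\begin{definition}
Let $\alpha\in\R$. We say that $f\in\Dd$ has \emph{quasiasymptotic behavior at $s_0$ with respect to $s^\alpha L(s)$}, with limit $g\in\Dd$, if
\[
F_s(x):=\frac{f(sx)}{s^\alpha L(s)}\longrightarrow g(x)\quad\text{weakly in $\Dd$ as } s\to s_0 .
\]
The limit $g=0$ is allowed.
\end{definition}

In that case, setting $F_{s_0}=g$, the family $(F_s)_{s\in\bar I}$ is weakly continuous. Throughout the article,
\[
k=\min\{j\in\N:\ \alpha+j>-d\}.
\]
We call $\alpha$ \emph{exceptional} if $d=1$ and $\alpha$ is a negative integer; then $\alpha=-k$. From \eqref{potter} we get, with $C$ independent of $p$ and $r$,
\begin{equation}\label{karamata}
\int_0^r s^{\alpha+p+d}L(s)\frac{ds}{s}\leq C r^{\alpha+p+d}L(r),\qquad r>0,\ p\geq k .
\end{equation}

\section{The structure of quasiasymptotics at infinity}\label{s:infinity}

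The main results of this section are Theorems \ref{t:inf} and \ref{t:infexc}. The lemmas that precede them will also be used at the origin.

\subsection{Some lemmas}
For an admissible sequence $a$ we put $\|\varphi\|_a=\sup_\beta a_{|\beta|}\|\partial^\beta\varphi\|_\infty$. The first lemma is a form of Komatsu's projective description \cite{K3}. We include a proof because we do not assume $(M.2)'$.

\begin{lemma}\label{l:proj}
For every continuous seminorm $q$ on $\Du_K$ there is an admissible sequence $a$ such that $q(\varphi)\leq\|\varphi\|_a$ for all $\varphi\in\Du_K$.
\end{lemma}

\begin{proof}
Only $\ast=\{M_p\}$ needs an argument. For a positive sequence $w$, let $Q(w)$ be the set of $\varphi\in\D_K$ with $\|\partial^\beta\varphi\|_\infty\leq w_{|\beta|}$ for all $\beta$. If $w_p=O(h^pM_p)$ for some $h$, then $Q(w)$ is compact in $\Du_K$. Choose $\epsilon_1>0$ such that $w^{1}_p=\epsilon_1M_p$ satisfies $Q(w^1)\subset\{q<1\}$. Given $w^{j-1}$ with the same property, put
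\[
w^j_p=\max\{w^{j-1}_p,\ \epsilon_jj^pM_p\}.
\]
As $\epsilon_j\downarrow0$, the compact sets $Q(w^j)$ decrease to $Q(w^{j-1})$. Hence we can fix $\epsilon_j>0$ such that $Q(w^j)\subset\{q<1\}$ and $w^j_p=w_p^{j-1}$ for $p\leq j$. Let $a_p=1/\lim_jw_p^j$. This sequence is admissible, because $a_p\leq \epsilon_j^{-1}j^{-p}/M_p$ for every $j$.

Suppose that $\varphi\in\Du_K$ and $\|\varphi\|_a\leq1$. There are $i$ and $p_0$ such that $\|\partial^\beta\varphi\|_\infty\leq\epsilon_ii^{|\beta|}M_{|\beta|}$ for $|\beta|>p_0$. Then $\varphi\in Q(w^j)$ for $j=\max\{i,p_0\}$, and so $q(\varphi)<1$.
\end{proof}

Let $T$ be a compact metric space and let $\Omega\subset\R^d$ be open. By an \emph{admissible system on $T\times\Omega$} we mean a family of continuous functions $U_\beta$ on $T\times\R^d$, all vanishing outside $T\times K$ for one compact set $K\subset\Omega$, such that the sequence
\[
\max_{|\beta|=p}\ \sup_{t\in T}\|U_\beta(t,\cdot)\|_{L^1}
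\]
is admissible and, in case $(M.2)'$ holds, so is $\max_{|\beta|=p}\|U_\beta\|_\infty$.

The next lemma adds a parameter to Komatsu's Hahn--Banach argument \cite[Section 8]{K1}. We use the Bartle--Graves theorem \cite{BG}: a bounded linear surjection between Banach spaces has a continuous, in general nonlinear, right inverse.

\begin{lemma}\label{l:local}
Let $(u_t)_{t\in T}$ be a weakly continuous family in $\Dd$ with supports in a fixed compact subset of $\Omega$. Then there is an admissible system on $T\times\Omega$ such that
\begin{equation}\label{localrep}
u_t=\sum_\beta\partial^\beta U_\beta(t,\cdot),\qquad t\in T.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\theta\in\Du(\Omega)$ equal to $1$ near that compact set, and let $K=\supp\theta$. By the Banach--Steinhaus theorem and Lemma \ref{l:proj}, there is an admissible $a$ with $|\ev{u_t}{\varphi}|\leq\|\varphi\|_a$ for $t\in T$ and $\varphi\in\Du_K$. Take an admissible $\tilde a$ with $\tilde a_p\geq2^pa_p$ and $\tilde a_p>0$ for all $p$. (If $\ast=\infty$ and $a_p=0$ for $p>N$, we ask for positivity only when $p\leq N+1$.) By the Arzel\`a--Ascoli theorem, the set $B=\{\varphi\in\Du_K:\|\varphi\|_{\tilde a}\leq1\}$ is totally bounded for $\|\cdot\|_a$. Therefore
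\begin{equation}\label{normcont}
\lim_{t'\to t}\ \sup_{\varphi\in B}|\ev{u_{t'}-u_t}{\varphi}|=0 .
\end{equation}

Put $b_p=\sup_{\gamma}2^{p+|\gamma|}\tilde a_{p+|\gamma|}\|\partial^\gamma\theta\|_\infty$. If $\tilde a_p\leq C\ell^p/M_p$ and $\|\partial^\gamma\theta\|_\infty\leq Ch^{|\gamma|}M_{|\gamma|}$ with $2\ell h\leq1$, then $b_p\leq C(2\ell)^p/M_p$. It follows that $b$ is admissible (this is clear if $\ast=\infty$). Consider the map
\[
\iota:\Du\to Y=c_0(\N^d;C(K)),\qquad \iota\varphi=\big((-1)^{|\beta|}b_{|\beta|}\,\partial^\beta\varphi|_K\big)_\beta ,
\]
and the normed subspace $X=\iota(\Du)$ of $Y$. The Leibniz rule gives $\|\theta\varphi\|_{\tilde a}\leq\|\iota\varphi\|_Y$. Since $\ev{u_t}{\varphi}=\ev{u_t}{\theta\varphi}$, each $u_t$ defines an element of $X'$, and by \eqref{normcont} this element depends norm-continuously on $t$. The restriction map $Y'\to X'$ is onto, and $Y'$ is the space of summable families of complex measures on $K$. The Bartle--Graves theorem and the compactness of $T$ thus provide measures $\mu_\beta(t)$ on $K$, norm-continuous in $t$, such that
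\[
u_t=\sum_\beta\partial^\beta\mu_\beta(t),\qquad\|\mu_\beta(t)\|\leq Cb_{|\beta|}.
\]

It remains to regularize these measures. On $\R$ let $\kappa_0(x)=(1-|x|)_+$ and $\kappa_2=x_+-x_+*\kappa_0$. Both functions are continuous and supported in $[-1,1]$, and $\delta=\kappa_0+\kappa_2''$. Taking tensor products and scaling, we have on $\R^d$, for every $\epsilon>0$,
\[
\delta=\sum_{\gamma\in\{0,2\}^d}\partial^\gamma\kappa_{\gamma,\epsilon},\qquad\kappa_{\gamma,\epsilon}(x)=\epsilon^{|\gamma|-d}\prod_{j=1}^d\kappa_{\gamma_j}(x_j/\epsilon).
\]
Fix $c\in(0,1]$ with $K+[-c,c]^d\subset\Omega$. Set $\epsilon_p=cM_p/M_{p+2d}$ (or $\epsilon_p=c$ if $\ast=\infty$) and
\[
U_{\beta}(t,\cdot)=\sum_{\gamma\in\{0,2\}^d,\ \gamma\leq\beta}\mu_{\beta-\gamma}(t)*\kappa_{\gamma,\epsilon_{|\beta-\gamma|}} .
\]
These functions are jointly continuous. If $\ast=\infty$, only finitely many are nonzero and we are done. Otherwise, writing $p=|\beta-\gamma|$, the $L^1$-norm of the term with index $\gamma$ is at most
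\[
Cb_p\epsilon_p^{|\gamma|}\leq Cb_pM_p/M_{|\beta|}.
\]
As $|\beta|-2d\leq p\leq|\beta|$, this gives the admissibility of the $L^1$-norms. It also justifies the rearrangement that leads to \eqref{localrep}. The bound for the supremum norm has the additional factor $\epsilon_p^{-d}$, which is at most $C^{p+1}$ under $(M.2)'$.
\end{proof}

The following lemma rests on the standard computation of the top de Rham cohomology with compact supports.

\begin{lemma}\label{l:raise}
Let $\Omega$ be connected and let $u_t$ be given by \eqref{localrep} with an admissible system on $T\times\Omega$. Suppose that $\ev{u_t}{x^\gamma}=0$ for all $|\gamma|<n$ and $t\in T$. Then \eqref{localrep} also holds with an admissible system on $T\times\Omega$ that vanishes for $|\beta|<n$ and coincides with the given one for $|\beta|>n$.
\end{lemma}

\begin{proof}
Let $E$ be the space of continuous functions on $T\times\R^d$ with compact support in $T\times\Omega$. Write $U\equiv U'$ if $U-U'=\sum_j\partial_jV_j$ with $V_j\in E$. For each open cube $Q\Subset\Omega$ with sides parallel to the axes, choose $\eta_Q(x)=\prod_j\eta_j(x_j)$ in $\D(Q)$ with $\int\eta_j=1$. Let $U\in E$ be supported in $T\times Q$, and put $\Pi_jU=\eta_j(x_j)\int U\,dx_j$. Then
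\[
U-\Pi_d\cdots\Pi_1U=\sum_{j=1}^d(1-\Pi_j)\Pi_{j-1}\cdots\Pi_1U ,
\]
and the $j$th summand has zero integral in $x_j$. Its primitive in $x_j$ therefore lies in $E$, so that $U\equiv(\int U(t,x)dx)\,\eta_Q$. Applying this to a bump function in $Q\cap Q'$, we see that $\eta_Q\equiv\eta_{Q'}$ whenever the two cubes meet. Since $\Omega$ is connected, all the $\eta_Q$ are equivalent to a single one, say $\eta$. A partition of unity now shows that $U\equiv(\int U(t,x)dx)\,\eta$ for every $U\in E$.

We apply this successively to the $U_\beta$ with $|\beta|=0,1,\dots,n-1$, each time adding the functions $V_j$ to the coefficients of the next order. The result is
\[
u_t=\sum_{|\beta|<n}c_\beta(t)\partial^\beta\eta+\sum_{|\beta|\geq n}\partial^\beta U_\beta(t,\cdot),
\]
where in the second sum only the terms with $|\beta|=n$ have changed. Testing against $x^\gamma$, $|\gamma|<n$, gives $c_\gamma=0$ by induction on $|\gamma|$.
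\end{proof}

\subsection{Decomposition into scales}
In this subsection $s_0$ is either $\infty$ or $0$. For $\nu\in\R$ and a function $U$ on $\bar I\times\R^d$ we write
\[
J_\nu U(x)=\int_Is^\nu L(s)\,U(s,x/s)\frac{ds}{s}.
\]

\begin{lemma}\label{l:J}
Let $U$ be continuous on $\bar I\times\R^d$ and vanish for $|x|\geq2$.
\begin{enumerate}[(i)]
\item Suppose that $|U(s,x)|\leq C|x|^\sigma$ for some $\sigma\geq0$ with $\sigma>\nu$. Then $J_\nu U$ is continuous on $\R^d\setminus\{0\}$, and on $\R^d$ if $s_0=\infty$. Moreover, $J_\nu|U|(x)\leq C|x|^\nu L(|x|)$ for $x\neq0$, and $J_\nu U(r\omega)/(r^\nu L(r))$ converges uniformly for $|\omega|=1$ as $r\to s_0$.
\item Suppose that $U$ also vanishes for $|x|\leq1$. Then (i) applies for every $\nu$. If $\nu=\alpha+p$ with $p\geq k$, then for all $x\neq0$ and $r>0$,
\begin{gather*}
J_\nu|U|(x)\leq C\|U\|_\infty|x|^\nu L(|x|),\\
\int_{|x|\leq r}J_\nu|U|\,dx\leq C\sup_s\|U(s,\cdot)\|_{L^1}\,r^{\nu+d}L(r),
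\end{gather*}
with $C$ independent of $U$ and $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $s=rt$ gives
\begin{equation}\label{Jscaled}
\frac{J_\nu U(r\omega)}{r^\nu L(r)}=\int_{t\geq1/2,\ rt\in I}t^\nu\,\frac{L(rt)}{L(r)}\,U(rt,\omega/t)\frac{dt}{t}.
\end{equation}
By \eqref{potter} with $\tau<\sigma-\nu$, the integrand is dominated by $Ct^{\nu-\sigma+\tau-1}$, which is integrable on $[1/2,\infty)$. For fixed $t$ it tends to $t^{\nu-1}U(s_0,\omega/t)$, uniformly in $\omega$, as $r\to s_0$. This proves the bound and the convergence in (i). The continuity follows from dominated convergence in the integral defining $J_\nu U$.

In (ii), only $1/2\leq t\leq1$ contributes to \eqref{Jscaled}, and there $t^\nu\leq2^d$. This gives the first bound. By Fubini's theorem, the integral in the second one is at most $\sup_s\|U(s,\cdot)\|_{L^1}\int_0^rs^{\nu+d-1}L(s)ds$, and we apply \eqref{karamata}.
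\end{proof}

Let $A=\{x:1<|x|<2\}$. We fix an even function $\chi$, supported in $\{|x|<2\}$ and equal to $1$ near $\{|x|\leq1\}$, which is the convolution of an element of $\Du$ with an element of $\D$. Then $\chi$ and all its derivatives belong to $\Du$, and $\psi=-x\cdot\nabla\chi\in\Du(A)$. Let $n\geq k$ be an integer, with $n=k$ if $d=1$. Since the monomials are linearly independent on $A$, there are $\eta_\gamma\in\D(A)$, $|\gamma|<n$, with $\int x^{\gamma'}\eta_\gamma\,dx=\delta_{\gamma\gamma'}$ for $|\gamma'|<n$. For $f\in\Dd$ and $s>0$ we define
\begin{equation}\label{Ps}
P_sf=\chi(x/s)f-\sum_{|\gamma|<n}\ev{f(y)}{y^\gamma\chi(y/s)}s^{-d-|\gamma|}\eta_\gamma(x/s).
\end{equation}
This ultradistribution has compact support, equals $f$ on $\{|x|<s\}$, and has vanishing moments of all orders less than $n$.

\begin{lemma}\label{l:scales}
Suppose that $f$ has quasiasymptotic behavior at $s_0$ with respect to $s^\alpha L(s)$. There are continuous functions $U_\beta$ on $\bar I\times\R^d$ such that, for $s_1<s_2$ in $I$,
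\begin{equation}\label{scales}
P_{s_2}f-P_{s_1}f=\sum_\beta\partial^\beta\int_{s_1}^{s_2}s^{\alpha+|\beta|}L(s)\,U_\beta(s,x/s)\frac{ds}{s},
\end{equation}
and which have the following properties.
\begin{enumerate}[(i)]
\item If $d\geq2$ or $k=0$, they form an admissible system on $\bar I\times A$ and vanish for $|\beta|<n$. If $d\geq2$, $\ast=\infty$, and $n$ is large enough, they also vanish for $|\beta|>n$.
\item If $d=1$ and $k\geq1$, then $(U_m)_{m>k}$ is an admissible system on $\bar I\times A$, $U_k$ vanishes for $|x|\geq2$, and $U_m=0$ for $m<k-1$. If $\alpha$ is not exceptional, $U_{k-1}=0$. If it is, $|U_k(s,x)|\leq C|x|$ and $U_{k-1}(s,x)=c(s)\chi'(x)$ with $c\in C(\bar I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tilde\eta_\gamma=(d+|\gamma|)\eta_\gamma+x\cdot\nabla\eta_\gamma$. We have
\[
s\partial_s[\chi(x/s)]=\psi(x/s),\qquad s\partial_s[s^{-d-|\gamma|}\eta_\gamma(x/s)]=-s^{-d-|\gamma|}\tilde\eta_\gamma(x/s).
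\]
The first identity holds in $\Du$, because its right-hand side is a continuous $\Du$-valued function of $s$. Also, $\ev{f}{\varphi(\cdot/s)}=s^{\alpha+d}L(s)\ev{F_s}{\varphi}$ for $\varphi\in\Du$. Differentiating \eqref{Ps}, we therefore obtain, in the weak sense,
\begin{equation}\label{derivative}
s\partial_sP_sf=s^\alpha L(s)\,u_s(x/s),
\end{equation}
where
\[
u_s=\psi F_s-\sum_{|\gamma|<n}\ev{F_s}{y^\gamma\psi}\eta_\gamma+\sum_{|\gamma|<n}\ev{F_s}{y^\gamma\chi}\tilde\eta_\gamma .
\]
The last formula defines a weakly continuous family on all of $\bar I$, supported in a fixed compact subset of $A$. For $|\gamma'|<n$, integration by parts gives $\int x^{\gamma'}\tilde\eta_\gamma\,dx=(|\gamma|-|\gamma'|)\delta_{\gamma\gamma'}=0$. Hence the moments of $u_s$ of order less than $n$ vanish.

We apply Lemma \ref{l:local} to $\psi F_s$ and add the two smooth sums to $U_0$. This represents $u_s$ by an admissible system on $\bar I\times A$. If $\ast=\infty$, its order is independent of $n$. For $d\geq2$ the set $A$ is connected, and Lemma \ref{l:raise} yields (i). For $d=1$ and $k=0$ there is nothing more to do.

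For $d=1$ and $k\geq1$ we use Lemma \ref{l:raise} with $\Omega=(-2,2)$, which does not affect the $U_m$ with $m>k$. This gives (ii) if $\alpha$ is not exceptional. Note that $\partial_x^kU_k=0$ on $(-1,1)$, since $u_s$ and all the other terms vanish there. Thus $U_k(s,\cdot)$ is a polynomial of degree less than $k$ on $(-1,1)$, with coefficients bounded in $s$. In the exceptional case we put $c(s)=U_k(s,0)$, replace $U_k$ by $U_k-c(s)\chi$, and set $U_{k-1}=c(s)\chi'$. This preserves the representation of $u_s$ and gives (ii).

In all cases $u_s(x/s)=\sum_\beta s^{|\beta|}\partial^\beta[U_\beta(s,x/s)]$. Integrating \eqref{derivative} we get \eqref{scales}; the sum and the integral may be interchanged by admissibility.
\end{proof}

With the $U_\beta$ from Lemma \ref{l:scales}, we set
\begin{equation}\label{hbeta}
h_\beta=J_{\alpha+|\beta|}U_\beta .
\end{equation}
Lemma \ref{l:J}(ii) applies to each $U_\beta$, with the sole exception of $U_k$ when $d=1$ and $k\geq1$. In that case $-1<\alpha+k\leq0$, and Lemma \ref{l:J}(i) applies with $\sigma=0$ if $\alpha+k<0$ and with $\sigma=1$ if $\alpha+k=0$. Consequently, every quotient $h_\beta(r\omega)/(r^{\alpha+|\beta|}L(r))$ converges uniformly in $\omega$ as $r\to s_0$, and there is an admissible $a$ such that
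\begin{equation}\label{hint}
\int_{|x|\leq r}J_{\alpha+|\beta|}|U_\beta|\,dx\leq a_{|\beta|}r^{\alpha+|\beta|+d}L(r),\qquad r>0,\ |\beta|\geq k.
\end{equation}
Under $(M.2)'$ we may also assume that
\begin{equation}\label{hpoint}
|h_\beta(x)|\leq a_{|\beta|}|x|^{\alpha+|\beta|}L(|x|),\qquad x\neq0,\ |\beta|\geq k .
\end{equation}

\subsection{Structural theorem for non-exceptional degrees}
For the rest of this section $s_0=\infty$. We stress that the next theorem covers all $\alpha\in\R$ when $d\geq2$. For $d=1$ and under $(M.2)'$ it is due to \cite[Theorem 3.5]{NV} and \cite{DNV}.

\begin{theorem}\label{t:inf}
Suppose that $\alpha$ is not exceptional. Then $f\in\Dd(\R^d)$ has quasiasymptotic behavior at infinity with respect to $\lambda^\alpha L(\lambda)$ if and only if there are continuous functions $f_\beta$ on $\R^d$, $|\beta|\geq k$, such that
\begin{equation}\label{rep}
f=\sum_{|\beta|\geq k}\partial^\beta f_\beta,
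\end{equation}
the limits
\begin{equation}\label{lim}
c_\beta(\omega)=\lim_{r\to\infty}\frac{f_\beta(r\omega)}{r^{\alpha+|\beta|}L(r)}
\end{equation}
exist uniformly for $|\omega|=1$, and, for some admissible sequence $(a_p)$,
\begin{equation}\label{int}
\int_{|x|\leq r}|f_\beta(x)|\,dx\leq a_{|\beta|}\,r^{\alpha+|\beta|+d}L(r),\qquad r\geq1 .
\end{equation}
The quasiasymptotic limit is then
\begin{equation}\label{g}
g=\sum_{|\beta|\geq k}\partial^\beta g_\beta,\qquad g_\beta(x)=c_\beta(x/|x|)\,|x|^{\alpha+|\beta|}.
\end{equation}
Furthermore:
\begin{enumerate}[(a)]
\item If $(M.2)'$ holds, the equivalence remains true with \eqref{int} replaced by
\begin{equation}\label{point}
|f_\beta(x)|\leq a_{|\beta|}(1+|x|)^{\alpha+|\beta|}L(|x|),\qquad x\in\R^d .
\end{equation}
\item If $d\geq2$, the sum \eqref{rep} may be chosen to start at any prescribed order $n\geq k$. If in addition $\ast=\infty$ and $n$ is large enough, it may be chosen to contain only terms with $|\beta|=n$.
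\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} By \eqref{karamata}, the bounds \eqref{point} imply \eqref{int} with $C2^pa_p$ in place of $a_p$. So assume \eqref{rep}, \eqref{lim}, and \eqref{int}. Put $F_{\beta,s}(x)=f_\beta(sx)/(s^{\alpha+|\beta|}L(s))$, so that $F_s=\sum_\beta\partial^\beta F_{\beta,s}$. Whenever $sr\geq1$,
\begin{equation}\label{Fint}
\int_{|x|\leq r}|F_{\beta,s}|\,dx\leq a_{|\beta|}\,r^{\alpha+|\beta|+d}\,\frac{L(sr)}{L(s)} .
\end{equation}
By \eqref{lim}, $F_{\beta,s}\to g_\beta$ uniformly on compact subsets of $\R^d\setminus\{0\}$. Since $\alpha+|\beta|+d>0$, the function $g_\beta$ is locally integrable, and \eqref{Fint} with small $r$ shows that the convergence holds in $L^1_{\mathrm{loc}}(\R^d)$. If $\varphi\in\Du$ is supported in $\{|x|\leq R\}$, $R\geq 1$, then \eqref{Fint} also gives
\[
|\ev{F_{\beta,s}}{\partial^\beta\varphi}|\leq C_R\,a_{|\beta|}R^{|\beta|}\|\partial^\beta\varphi\|_\infty,\qquad s\geq1 .
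\]
The right-hand side is summable over $\beta$. Hence $F_s\to g$ by dominated convergence, with $g\in\Dd$ given by \eqref{g}.

\emph{Necessity.} Take $n=k$, or $n$ as in (b). We have $P_sf\to f$ as $s\to\infty$, because $P_sf=f$ on $\{|x|<s\}$. Let $s_1=1$ and $s_2\to\infty$ in \eqref{scales}. By \eqref{hint} and dominated convergence,
\[
f-P_1f=\sum_{|\beta|\geq n}\partial^\beta h_\beta .
\]
Next, apply Lemma \ref{l:local} to $\chi f$, with $T$ a point and $\Omega=\{|x|<2\}$, add the smooth part of $P_1f$, and use Lemma \ref{l:raise}. We obtain $P_1f=\sum_{|\beta|\geq n}\partial^\beta V_\beta$ with an admissible system supported in $\Omega$. If $\ast=\infty$ and $n$ is large, only the terms with $|\beta|=n$ are present.

The continuous functions $f_\beta=h_\beta+V_\beta$ satisfy \eqref{rep} and \eqref{lim}. They satisfy \eqref{int} because of \eqref{hint} and because $r^{\alpha+k+d}L(r)$ is bounded below on $[1,\infty)$. Under $(M.2)'$, the functions $V_\beta$ satisfy \eqref{point}, and so do the $h_\beta$ on $\{|x|\geq1\}$, by \eqref{hpoint}. On the unit ball all the $h_\beta$ vanish, except possibly for one, which is bounded there. This proves (a) and (b) as well.
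\end{proof}

\begin{remark}
Taking $L=1$ and $f$ homogeneous, we see that for $d\geq2$ every homogeneous ultradistribution of real degree has the form \eqref{g}. In other words, it is a sum of derivatives of locally integrable homogeneous functions that are continuous off the origin.
\end{remark}

\subsection{Structural theorem for negative integral degrees on the line}
Let $d=1$ and $\alpha=-k$. Each $g_m^{(m)}$ in \eqref{g} is now a multiple of $\delta^{(k-1)}$. The homogeneous distribution $(\pv x^{-1})^{(k-1)}$ therefore has no representation as in Theorem \ref{t:inf}. One more term repairs this; compare \cite[Theorem 3.6]{NV}.

\begin{theorem}\label{t:infexc}
Let $d=1$ and $\alpha=-k$, $k\in\Z_+$. Then $f\in\Dd(\R)$ has quasiasymptotic behavior at infinity with respect to $\lambda^{-k}L(\lambda)$ if and only if
\[
f=f_{k-1}^{(k-1)}+\sum_{m\geq k}f_m^{(m)},
\]
where all the functions are continuous on $\R$, those with $m\geq k$ satisfy \eqref{lim} and \eqref{int}, $f_{k-1}$ is odd, and $c=\lim_{x\to\infty}xf_{k-1}(x)/L(x)$ exists. The quasiasymptotic limit is the sum of $c\,(\pv x^{-1})^{(k-1)}$ and \eqref{g}. Under $(M.2)'$, one may replace \eqref{int} by \eqref{point}.
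\end{theorem}

\begin{proof}
For the necessity, the proof of Theorem \ref{t:inf} applies and produces the additional term $f_{k-1}=h_{k-1}$, which is odd because $\chi'$ is. For the sufficiency, only this term remains to be considered. We have $|f_{k-1}(x)|\leq CL(x)/x$ for $x>0$. So, for $\varphi\in\mathcal S(\R)$,
\begin{equation}\label{odd}
\ev{\frac{sf_{k-1}(sx)}{L(s)}}{\varphi(x)}=\int_0^\infty\frac{sxf_{k-1}(sx)}{L(s)}\,\frac{\varphi(x)-\varphi(-x)}{x}\,dx\longrightarrow c\ev{\pv x^{-1}}{\varphi},
\end{equation}
by \eqref{potter} with $\tau=1/2$ and dominated convergence.
\end{proof}

\section{The structure of quasiasymptotics at the origin}\label{s:origin}

In this section $s_0=0$. The same decomposition works, so no change of variables is required.

\begin{theorem}\label{t:zero}
Suppose that $\alpha$ is not exceptional. Then $f\in\Dd(\R^d)$ has quasiasymptotic behavior at the origin with respect to $\varepsilon^\alpha L(\varepsilon)$ if and only if there are functions $f_\beta$, $|\beta|\geq k$, continuous on $\{0<|x|\leq1\}$, such that
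\begin{equation}\label{int0}
\int_{|x|\leq r}|f_\beta(x)|\,dx\leq a_{|\beta|}\,r^{\alpha+|\beta|+d}L(r),\qquad 0<r\leq1,
\end{equation}
for some admissible sequence $(a_p)$, the representation \eqref{rep} holds on $\{|x|<1\}$, and the limits
\begin{equation}\label{lim0}
c_\beta(\omega)=\lim_{r\to0^+}\frac{f_\beta(r\omega)}{r^{\alpha+|\beta|}L(r)}
\end{equation}
exist uniformly for $|\omega|=1$. The quasiasymptotic limit is \eqref{g}. If $(M.2)'$ holds, one may replace \eqref{int0} by
\begin{equation}\label{point0}
|f_\beta(x)|\leq a_{|\beta|}|x|^{\alpha+|\beta|}L(|x|),\qquad0<|x|\leq1 .
\end{equation}
Part (b) of Theorem \ref{t:inf} holds here as well.
\end{theorem}

\begin{proof}
By \eqref{karamata}, the bounds \eqref{point0} imply \eqref{int0} with $Ca_p$ in place of $a_p$. The sufficiency is then proved as in Theorem \ref{t:inf}, since \eqref{Fint} now holds whenever $sr\leq1$.

For the necessity, we first show that $P_sf\to0$ as $s\to0^+$. By \eqref{Ps},
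\[
P_sf=s^\alpha L(s)\,(P_1F_s)(x/s).
\]
The family $(P_1F_s)_{s\in[0,1]}$ is weakly continuous, is supported in a fixed compact set, and has vanishing moments of order less than $n$. Lemmas \ref{l:local} and \ref{l:raise} give $P_1F_s=\sum_{|\beta|\geq n}\partial^\beta W_\beta(s,\cdot)$ with an admissible system on $[0,1]\times\R^d$. Thus, for $\varphi\in\Du$ and some admissible $b$,
\[
|\ev{P_sf}{\varphi}|\leq s^{\alpha+d}L(s)\sum_{|\beta|\geq n}b_{|\beta|}s^{|\beta|}\|\partial^\beta\varphi\|_\infty=O(s^{\alpha+n+d}L(s))\longrightarrow0 .
\]
We now let $s_2=1$ and $s_1\to0^+$ in \eqref{scales}. By \eqref{hint} and dominated convergence,
\begin{equation}\label{global0}
P_1f=\sum_{|\beta|\geq n}\partial^\beta h_\beta\qquad\text{on }\R^d .
\end{equation}
Since $P_1f=f$ on $\{|x|<1\}$, the functions $f_\beta=h_\beta$ from \eqref{hbeta} have all the required properties.
\end{proof}

\begin{theorem}\label{t:zeroexc}
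Let $d=1$ and $\alpha=-k$, $k\in\Z_+$. Then $f\in\Dd(\R)$ has quasiasymptotic behavior at the origin with respect to $\varepsilon^{-k}L(\varepsilon)$ if and only if
\[
f=(\pv f_{k-1})^{(k-1)}+\sum_{m\geq k}f_m^{(m)}\qquad\text{on }(-1,1),
\]
where all the functions are continuous on $[-1,1]\setminus\{0\}$, those with $m\geq k$ satisfy \eqref{int0} and \eqref{lim0}, $f_{k-1}$ is odd, and $c=\lim_{x\to0^+}xf_{k-1}(x)/L(x)$ exists. The quasiasymptotic limit is the sum of $c\,(\pv x^{-1})^{(k-1)}$ and \eqref{g}. Under $(M.2)'$, one may replace \eqref{int0} by \eqref{point0}.
\end{theorem}

\begin{proof}
The sufficiency follows as before, using \eqref{odd} for test functions supported in $(-1/s,1/s)$. For the necessity, we repeat the previous proof and only have to pass to the limit in the term $\beta=k-1$ of \eqref{scales}. The integrals occurring there are odd functions of $x$. They are bounded by $CL(|x|)/|x|$ uniformly in $s_1$, by Lemma \ref{l:J}(i), and they converge pointwise to $h_{k-1}$. Pairing them with $\varphi(x)-\varphi(-x)$ on $(0,\infty)$, we see that they converge to $\pv h_{k-1}$ in $\D'(\R)$.
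\end{proof}

\section{The role of the condition $(M.2)'$}\label{s:sharp}

The structural theorems hold with the pointwise bounds \eqref{point} or \eqref{point0} when $(M.2)'$ is satisfied. The next result shows that otherwise they fail in this form, in every dimension and for every $\alpha$ and $L$.

\begin{theorem}\label{t:sharp}
Let $\ast$ be $(M_p)$ or $\{M_p\}$, and suppose that $(M.2)'$ does not hold. Let $|x_0|=1/2$ and $B=\{|x-x_0|<1/4\}$. There is $f\in\Dd(\R^d)$, supported at $x_0$, that has quasiasymptotic behavior at $s_0$ with respect to $s^\alpha L(s)$ but has no representation
\begin{equation}\label{forbidden}
f=\sum_\beta\partial^\beta f_\beta\ \text{ on }B,\qquad\|f_\beta\|_{L^\infty(B)}\leq C\frac{\ell^{|\beta|}}{M_{|\beta|}},
\end{equation}
for any $C,\ell>0$.
\end{theorem}

\begin{proof}
Put $m_p=M_{p+1}/M_p$. As $(M.2)'$ fails, there is an infinite set $S$ of integers $p>k$ along which $m_p^{1/p}\to\infty$. Define
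\[
\ev{f}{\varphi}=\sum_{p\in S}\frac{(-i\partial_1)^p\varphi(x_0)}{\sqrt{m_p}\,M_p}.
\]
The coefficients form an admissible sequence in both cases, so $f\in\Dd$. Now $f$ vanishes near the origin, and $\ev{f(\lambda x)}{\varphi(x)}=O(\lambda^{-d-k})=o(\lambda^\alpha L(\lambda))$ as $\lambda\to\infty$. Hence $f$ has quasiasymptotic behavior at $s_0$ with limit $0$.

Assume \eqref{forbidden}. Choose $\theta\in\D^{(M_p)}(B)$ equal to $1$ near $x_0$. With $h=1/(4\ell)$ we have $\|\partial^\gamma\theta\|_\infty\leq Ch^{|\gamma|}M_{|\gamma|}$. Let $\zeta(x)=\int e^{ix\cdot\xi}\rho(\xi)d\xi$, where $\rho\in\D$ is non-negative, has integral $1$, and is supported in $\{|\xi|\leq1,\ \xi_1\geq1/2\}$. Bernstein's inequality gives $\|\partial^\gamma\zeta\|_{L^1}\leq\|\zeta\|_{L^1}$ for all $\gamma$. For $R>0$, consider
\[
\varphi_R(x)=\theta(x)\zeta(R(x-x_0))\in\D^{(M_p)}(B).
\]
Since $(-i\partial_1)^p\varphi_R(x_0)\geq(R/2)^p$ for every $p$,
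\begin{equation}\label{lower}
\ev{f}{\varphi_R}\geq\frac{(R/2)^p}{\sqrt{m_p}\,M_p},\qquad p\in S .
\end{equation}
On the other hand, the Leibniz rule and $M_jM_{|\beta|-j}\leq M_{|\beta|}$ yield
\[
\frac{\ell^{|\beta|}}{M_{|\beta|}}\|\partial^\beta\varphi_R\|_{L^1}\leq CR^{-d}(2\ell)^{|\beta|}\max_{j\leq|\beta|}\frac{h^{|\beta|-j}R^j}{M_j}\leq CR^{-d}\,2^{-|\beta|}\sup_{j}\frac{(R/h)^j}{M_j}.
\]
Take $R=hm_p$ with $p\in S$. By $(M.1)$, the last supremum equals $m_p^p/M_p$. Summing over $\beta$, we get $|\ev{f}{\varphi_R}|\leq Cm_p^{p-d}/M_p$ from \eqref{forbidden}. Comparison with \eqref{lower} gives $m_p^{d-1/2}\leq C(8\ell)^p$ for all $p\in S$, contrary to the choice of $S$.
\end{proof}

\section{Quasiasymptotic behavior in $\Zd$}\label{s:Z}

Let $\ast$ be $(M_p)$ or $\{M_p\}$. Following \cite[Section 5]{NV}, we consider the Banach spaces $\mathcal Z_{N,h}$ of smooth functions on $\R^d$ with norm
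\[
\|\varphi\|_{N,h}=\sup_{x,\beta}\frac{(1+|x|)^{N+|\beta|}|\partial^\beta\varphi(x)|}{h^{|\beta|}M_{|\beta|}},
\]
and we put
\[
\mathcal Z^{(M_p)}=\varprojlim_N\varprojlim_{h\to0^+}\mathcal Z_{N,h},\qquad\mathcal Z^{\{M_p\}}=\varprojlim_N\varinjlim_{h\to\infty}\mathcal Z_{N,h}.
\]
For $d=1$ the next theorem is \cite[Theorems 5.1 and 5.3]{NV}, whose hypotheses were weakened to $(M.1)$, $(M.2)'$, and $(M.3)'$ in \cite{NV2}.

\begin{theorem}
Let $d\geq1$ and $\alpha\in\R$.
\begin{enumerate}[(i)]
\item If $f\in\Dd$ has quasiasymptotic behavior at infinity with respect to $\lambda^\alpha L(\lambda)$, then $f$ extends to an element of $\Zd$, and $\ev{F_s}{\varphi}$ converges as $s\to\infty$ for every $\varphi\in\Zu$.
\item If $f\in\Zd$ has quasiasymptotic behavior at the origin in $\Dd$ with respect to $\varepsilon^\alpha L(\varepsilon)$, then $\ev{F_s}{\varphi}$ converges as $s\to0^+$ for every $\varphi\in\Zu$.
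\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use Theorem \ref{t:inf} or Theorem \ref{t:infexc}. The odd term, if present, is covered by \eqref{odd}, since $\Zu\subset\mathcal S$. For the other terms, \eqref{Fint} and \eqref{potter} give
\begin{equation}\label{Zbound}
\int_{|x|\leq r}|F_{\beta,s}|\,dx\leq Ca_{|\beta|}r^{\alpha+|\beta|+d+1},\qquad r\geq1,\ s\in I .
\end{equation}
Fix $N\in\N$ with $N\geq\alpha+d+2$. Summing over dyadic annuli, we obtain for $j\in\N$
\[
\int_{|x|\geq2^j}|F_{\beta,s}\,\partial^\beta\varphi|\,dx\leq C2^{-j}(2h)^{|\beta|}M_{|\beta|}a_{|\beta|}\|\varphi\|_{N,h},
\]
and the integral over the unit ball obeys the same bound with $j=0$. The right-hand side is summable over $\beta$ for small $h$ (for every $h$). Thus \eqref{rep} defines an element of $\Zd$, and the contribution of $\{|x|\geq2^j\}$ to $\ev{F_s}{\varphi}$ is $O(2^{-j})$ uniformly in $s$. Since $F_{\beta,s}\to g_\beta$ in $L^1_{\mathrm{loc}}$, the assertion follows.

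(ii) The same argument applies to $P_1f$. Indeed, the representation \eqref{global0} (with the odd term added in the exceptional case) is global, its terms are supported in $\{|x|\leq2\}$, and \eqref{hint} gives \eqref{Zbound}. The remainder $f-P_1f$ is the sum of $(1-\chi)f$ and an element of $\D(A)$. For $|x|\geq1$, $0<s\leq1$, and every $N$,
\[
|\partial^\beta[\varphi(x/s)]|\leq\|\varphi\|_{N,h}\,h^{|\beta|}M_{|\beta|}\,s^N|x|^{-N-|\beta|}.
\]
By the Leibniz rule, $\{s^{-N}(1-\chi)\varphi(\cdot/s):0<s\leq1\}$ is therefore bounded in $\Zu$ for every $N$. Hence $\ev{f-P_1f}{\varphi(\cdot/s)}=O(s^N)$ for every $N$, and the remainder does not contribute to the limit.
\end{proof}

\end{document}
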